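\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]%
   {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}%
   {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\charac}{\mathrm{char}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\downset}{{\downarrow}}
\newcommand{\sai}[1]{[\,#1\,]}
\newcommand{\set}[2]{\{#1\;|\;#2\}}
\newcommand{\dagKaroubi}[1]{\mathcal{K}^{\dagger}(#1)}

\title{Dagger Kernel Categories and Orthomodular Lattices \\
       via Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

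\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Jacobs' results
relating dagger kernel categories, orthomodular lattices and Foulis
semigroups. The kernel subobject functor is constructed first, from
orthogonality alone, before its values are known to be lattices. One
calculation then shows that these values have meets, that they are
orthomodular, and that the functor preserves kernels.
\end{abstract}

\section{Introduction}\label{IntroSec}

Dagger kernel categories were proposed by Heunen and
Jacobs~\cite{HeunenJ10} as a setting for quantum logic, with a
precursor in work of Crown~\cite{Crown75}. Jacobs~\cite{Jacobs09}
connected them to two older structures, orthomodular lattices and
Foulis semigroups. His main theorem, as listed in his introduction,
has three parts.
\begin{enumerate}
\item[(1)] For the category \Cat{OMLatGal} of orthomodular lattices
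  and Galois connections:
\begin{itemize}
\item it has dagger kernels, dagger biproducts and an opclassifier;

\item kernel subobjects in any dagger kernel category \Cat{D} give a
  functor $\KSub\colon \Cat{D}\to\Cat{OMLatGal}$ that preserves the
  dagger, the zero object and kernels.
\end{itemize}

\item[(2)] The endomaps of any object of a dagger kernel category form
  a Foulis semigroup.

\item[(3)] The dagger Karoubi envelope of a Foulis semigroup is a
  dagger kernel category.
\end{enumerate}

\noindent We prove all three from the definitions.

Most of the work lies in the functor $\KSub$. Its treatment
in~\cite{Jacobs09} rests on a chain of results from~\cite{HeunenJ10}:
kernels have pullbacks; dagger epis are stable under these pullbacks;
hence kernels compose; hence the posets $\KSub(X)$ are orthomodular
lattices; and image factorisation gives a left adjoint $\exists_f$ to
pullback, which can be expressed via the dagger. One can also obtain
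the lattices from Foulis' theorem on Baer
*-semigroups~\cite{Foulis60}, see~\cite{Harding13}, but the work then
moves into that theorem. A direct verification on the semigroup side
is the long calculation in~\cite[Lemma~24]{Jacobs09}, which
follows~\cite{Kalmbach83} and is still relied on
in~\cite{BoturPL25}.

Here the functor comes first and the lattice structure is deduced from
it. There are two steps.
\begin{itemize}
\item An orthoposet is an orthomodular lattice precisely when each of
  its principal downsets is the range of a dagger mono
  (Proposition~\ref{CriterionProp}). The domain of this dagger mono
  need only be an orthoposet.

\item The equation $h^{\dagger}(fg) = (f^{\dagger}h)^{\dagger}g$ makes
  $\KSub$ a dagger functor to orthoposets. It therefore sends dagger
  kernels to dagger monos, and these are the dagger monos that the
  first step asks for (Theorem~\ref{KSubThm}).
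\end{itemize}

\noindent The other direction of the first step provides the kernels
of \Cat{OMLatGal}. No pullbacks, composites of kernels or
factorisation systems are needed, and the long semigroup calculation
is replaced by a corollary.

The ingredients have a history. Describing Galois connections as maps
with an adjoint goes back to Foulis~\cite{Foulis60}. Botur, Paseka and
Lek\'ar~\cite{BoturPL25} treat \Cat{OMLatGal} in this way, with null
sets and downset inclusions as below, and Botur, Paseka and
Smolka~\cite{BoturPS25} obtain the dagger kernels for complete
lattices. Our first step is a variant of Finch's characterisation of
orthomodular lattices by Sasaki projections~\cite{Finch69}, see
also~\cite{Ruttimann74}. Its closest relative is the result of Paseka
and Vetterlein~\cite{PasekaV25} that the complete lattice of subspaces
of an orthoset is orthomodular if all subspace inclusions have
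adjoints, see also~\cite{LindenhoviusV23}. The one-object form of the
second step is the action of a Foulis semigroup on its lattice, which
goes back to Foulis and is worked out in~\cite{BoturPL25}, after the
lattice structure has been imported. What we contribute is the
reversal of this order, and the resulting proof of~(1). For~(2) we use
Jacobs' argument, and for~(3) we use his formula for kernels, with a
shorter verification.

Section~\ref{DagKerSec} fixes notation and proves the one lemma about
kernels that we need. Section~\ref{OMLatSec} proves~(1). It also
corrects a supplementary claim in~\cite{Jacobs09}, on preservation of
biproducts, which is not among (1)--(3) and is false as stated.
Section~\ref{FoulisSec} proves~(2) and~(3), and
Section~\ref{ConclusionSec} concludes. Numbered references
to~\cite{Jacobs09} are to the preprint of May 2009.

\section{Dagger kernel categories}\label{DagKerSec}

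A \emph{dagger} on a category assigns to each $f\colon X\to Y$ a map
$f^{\dagger}\colon Y\to X$, such that $\id^{\dagger}=\id$,
$(gf)^{\dagger}=f^{\dagger}g^{\dagger}$ and $f^{\dagger\dagger}=f$. A
\emph{dagger mono} is a map $k$ with $k^{\dagger}k=\id$. A
\emph{dagger kernel category} has a dagger, a zero object, and for
each map $f$ a kernel $\ker(f)$ that is a dagger mono. A \emph{map} of
such categories is a functor preserving the dagger, the zero object
and kernels.

A map $g$ factors through a dagger mono $k$ iff $kk^{\dagger}g=g$, and
the factorisation is then unique. So a dagger mono $k\colon K\to X$ is
a kernel of $f\colon X\to Y$ precisely when, for all $g$ with
codomain $X$,
\begin{equation}\label{KerEqn}
fg=0 \quad\Longleftrightarrow\quad kk^{\dagger}g=g.
\end{equation}

For maps $g,h$ into $X$, write $g\leq h$ if $g$ factors through $h$.
The kernels into $X$, identified when they factor through each other,
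form the poset $\KSub(X)$. We represent its elements by dagger monos.
As in~\cite{Jacobs09}, these posets and the homsets are taken to be
sets. For an arbitrary map $g$ into $X$ put:
\[
g^{\perp} = \ker(g^{\dagger})
\qquad\mbox{and}\qquad
\Im(g) = g^{\perp\perp}.
\]
Since $\coker(g)=(g^{\perp})^{\dagger}$, the latter is the usual image
$\ker(\coker(g))$. For $f\colon X\to Y$ and $m\in\KSub(X)$, the direct
image is $\exists_{f}(m)=\Im(fm)$.

\begin{lemma}\label{ImLem}
Let $X$ be an object of a dagger kernel category.
\begin{enumerate}
\item The poset $\KSub(X)$ has a bottom $0$ and a top $1$. On it,
  $(-)^{\perp}$ is an order-reversing involution, and $0$ is the only
  common lower bound of $m$ and $m^{\perp}$. In particular
  $\Im(m)=m$ for every kernel $m$.

\item For all maps $g,h$ into $X$ one has $\Im(g)\leq\Im(h)^{\perp}$
  iff $h^{\dagger}g=0$. In particular $\Im(g)=0$ iff $g=0$.
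\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of kernels, and since the dagger preserves zero maps,
\[
g\leq h^{\perp}
\quad\Longleftrightarrow\quad
h^{\dagger}g=0
\quad\Longleftrightarrow\quad
h\leq g^{\perp}.
\]
Taking $h=g^{\perp}$ gives $g\leq g^{\perp\perp}$. If $g\leq h$, then
$g\leq h^{\perp\perp}$ and so $h^{\perp}\leq g^{\perp}$. Together
these give $g^{\perp\perp\perp}=g^{\perp}$. Every kernel has the form
$m=g^{\perp}$, so $m^{\perp\perp}=m$. The bottom is $\ker(\id)$ and
the top is $\id=\ker(0)$. If $g\leq m$ and $g\leq m^{\perp}$, then
$g=mm^{\dagger}g=0$.

For the second point, $\Im(g)\leq\Im(h)^{\perp}=h^{\perp}$ iff
$h\leq\Im(g)^{\perp}=g^{\perp}$ iff $h^{\dagger}g=0$. The last claim
is the case $h=\id$.
\end{proof}

\section{Orthomodular lattices and dagger kernel categories}
\label{OMLatSec}

We place orthomodular lattices inside a larger category, whose objects
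are not required to have meets.

\begin{definition}
An orthoposet is a poset with bottom $0$, top $1$ and an
order-reversing involution $(-)^{\perp}$, such that $0$ is the only
common lower bound of $x$ and $x^{\perp}$. It is an orthomodular
lattice if it has binary meets (and hence joins), and if $x\leq y$ and
$x^{\perp}\wedge y=0$ together imply $x=y$.
\end{definition}

Write $x\perp y$ for the symmetric relation $x\leq y^{\perp}$, and
$\downset a$ for $\set{x}{x\leq a}$. An element $x$ is determined by
the elements orthogonal to it, since $x^{\perp}$ is the largest of
them.

\begin{definition}
The category \Cat{OPos} has orthoposets as objects. Its maps $X\to Y$
are the functions $f$ that have an adjoint, that is, a function
$f^{\dagger}\colon Y\to X$ with:
\[
f(x)\perp y \quad\Longleftrightarrow\quad x\perp f^{\dagger}(y).
\]
The full subcategory of orthomodular lattices is \Cat{OMLatGal}.
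\end{definition}

Adjoints are unique by the preceding remark. Also, $f$ is adjoint to
$f^{\dagger}$ and $f^{\dagger}g^{\dagger}$ is adjoint to $gf$, so both
categories have a dagger. Replacing $y$ by $y^{\perp}$ gives:
\begin{equation}\label{AdjEqn}
f(x)\leq y \quad\Longleftrightarrow\quad
x\leq f^{\dagger}(y^{\perp})^{\perp}.
\end{equation}
Thus $f$ is a left adjoint between posets, and so is monotone. The
case $y=0$ shows that its \emph{null set} is a principal downset:
\begin{equation}\label{NullEqn}
N(f) \;=\; \set{x}{f(x)=0} \;=\;
\downset\big(f^{\dagger}(1)^{\perp}\big).
\end{equation}
In particular $f(0)=0$. The constant functions $X\to Y$ and $Y\to X$
with value $0$ are adjoint. Hence the one-element lattice is a zero
object in both categories, and these constant functions are the zero
maps.

In~\cite{Jacobs09} a map of \Cat{OMLatGal} is written as a pair of
antitone functions $(f_{*},f^{*})$ with $y\leq f_{*}(x)$ iff $x\leq
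f^{*}(y)$. The substitution
\begin{equation}\label{GalEqn}
f_{*}(x)=f(x)^{\perp} \qquad\qquad f^{*}(y)=f^{\dagger}(y)^{\perp}
\end{equation}
turns this condition into adjointness. It turns the composition
$(gf)_{*}(x)=g_{*}(f_{*}(x)^{\perp})$ used there into composition of
functions, and the exchange of $f_{*}$ and $f^{*}$ into our dagger. So
the two descriptions give the same dagger category.

\begin{lemma}\label{RangeLem}
Let $f\colon X\to Y$ be a map in \Cat{OPos} or in \Cat{OMLatGal}. Any
dagger mono $k\colon K\to X$ in that category with range $N(f)$ is a
kernel of $f$.
\end{lemma}

\begin{proof}
The range of $k$ is the set of fixed points of $kk^{\dagger}$. So both
sides of~(\ref{KerEqn}) say that $g$ takes its values in $N(f)$.
\end{proof}

The next result contains the lattice theory that is needed for
kernels.

\begin{proposition}\label{CriterionProp}
An orthoposet $X$ is an orthomodular lattice if and only if each
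$\downset a\subseteq X$ is the range of a dagger mono $k\colon K\to X$
in \Cat{OPos}. In that case:
\begin{equation}\label{MeetEqn}
a\wedge b \;=\; k\big(k^{\dagger}(b^{\perp})^{\perp}\big),
\end{equation}
and one can take for $k$ the inclusion $i_{a}\colon\downset a\to X$,
which lies in \Cat{OMLatGal}.
\end{proposition}

\begin{proof}
(if) Let $k$ be a dagger mono with range $\downset a$, so that
$k(1)=a$ by monotonicity. The common lower bounds of $a$ and $b$ are
the elements $k(u)$ with $k(u)\leq b$. By~(\ref{AdjEqn}) the largest
such $u$ is $k^{\dagger}(b^{\perp})^{\perp}$. Hence the meet exists
and is given by~(\ref{MeetEqn}).

Now let $b\leq a$ and $a\wedge b^{\perp}=0$. Then
$k(k^{\dagger}(b)^{\perp})=0$ by~(\ref{MeetEqn}). Applying
$k^{\dagger}$ gives $k^{\dagger}(b)=1$. As $b$ is in the range of $k$,
we get $b=kk^{\dagger}(b)=k(1)=a$.

(only if) Define the antitone function $c\colon X\to\downset a$ by
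$c(x)=a\wedge x^{\perp}$. For $u\leq a$ we have $u\leq cc(u)$ and
\[
u^{\perp}\wedge cc(u) \;=\; c(u)\wedge c(u)^{\perp} \;=\; 0,
\]
so $cc(u)=u$ by orthomodularity. Thus $c$ is an involution on
$\downset a$. It makes $\downset a$ an orthomodular lattice: the
remaining axioms are inherited from $X$, because $c(u)\wedge
v=u^{\perp}\wedge v$ for $v\leq a$. For $u\leq a$ and $x\in X$,
\[
u\perp x \mbox{ in } X
\quad\Longleftrightarrow\quad
u\leq c(x)
\quad\Longleftrightarrow\quad
u\perp cc(x) \mbox{ in } \downset a.
\]
So $i_{a}$ has adjoint $cc$, and $cc(u)=u$ says that it is a dagger
mono.
\end{proof}

\begin{theorem}\label{OMLatGalThm}
\Cat{OMLatGal} is a dagger kernel category, in which $\ker(f)=i_{a}$
for $a=f^{\dagger}(1)^{\perp}=f^{*}(1)$.
\end{theorem}

\begin{proof}
The dagger mono $i_{a}$ has range $N(f)$ by~(\ref{NullEqn}), so
Lemma~\ref{RangeLem} applies.
\end{proof}

The opclassifier and the biproducts can now be read off.

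\begin{corollary}\label{OpClassCor}
For $X\in\Cat{OMLatGal}$, the assignment $a\mapsto i_{a}$ is an
isomorphism $X\cong\KSub(X)$ of orthomodular lattices. The two-element
lattice $2$ is an opclassifier, meaning that there are bijections
\[
\charac\colon\KSub(X)\longrightarrow\Cat{OMLatGal}(2,X)
\quad\mbox{with}\quad
\charac(\exists_{f}(m))=f\circ\charac(m).
\]
\end{corollary}

\begin{proof}
By the theorem, $g^{\perp}=i_{g(1)^{\perp}}$ for each map $g$ into
$X$. Hence $(i_{a})^{\perp}=i_{a^{\perp}}$ and $\Im(g)=i_{g(1)}$. So
the kernels are exactly the $i_{a}$, and
$\exists_{f}(i_{a})=i_{f(a)}$. Further, $i_{a}\leq i_{b}$ iff
$i_{b}i_{b}^{\dagger}$ fixes each element of $\downset a$, that is,
iff $a\leq b$.

A map $2\to X$ is determined by its value at $1$. Every value $a$
occurs: the adjoint sends $x$ to $0$ if $x\perp a$, and to $1$
otherwise. Let $\charac(i_{a})$ be this map. For $m=i_{a}$, both sides
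of the required equation send $1$ to $f(a)$.
\end{proof}

\begin{proposition}\label{BiprodProp}
Cartesian products, with componentwise structure, are dagger
biproducts in \Cat{OMLatGal}.
\end{proposition}

\begin{proof}
The projections $\pi_{1},\pi_{2}$ of $X_{1}\times X_{2}$ have adjoints
$\kappa_{1}(x)=(x,0)$ and $\kappa_{2}(x)=(0,x)$. For maps $f_{i}\colon
Z\to X_{i}$, the function $z\mapsto(f_{1}(z),f_{2}(z))$ has adjoint
$(x_{1},x_{2})\mapsto f_{1}^{\dagger}(x_{1})\vee
f_{2}^{\dagger}(x_{2})$. So the $\pi_{i}$ form a product, and by the
dagger the $\kappa_{i}$ form a coproduct. Finally $\pi_{i}\kappa_{j}$
is the identity for $i=j$ and zero otherwise.
\end{proof}

\subsection{From dagger kernel categories to orthomodular lattices}

Let \Cat{D} be an arbitrary dagger kernel category. So far we know
only what Lemma~\ref{ImLem} says: $\KSub(X)$ is an orthoposet, all of
its elements are images, and $\Im(g)\perp\Im(h)$ iff $h^{\dagger}g=0$.
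This suffices.

\begin{theorem}\label{KSubThm}
Each $\KSub(X)$ is an orthomodular lattice. The assignments
$X\mapsto\KSub(X)$ and $f\mapsto\exists_{f}$ form a map of dagger
kernel categories $\KSub\colon\Cat{D}\to\Cat{OMLatGal}$.
\end{theorem}

\begin{proof}
Let $f\colon X\to Y$. For all maps $g$ into $X$ and $h$ into $Y$,
\begin{equation}\label{KeyEqn}
\Im(fg)\perp\Im(h)
\quad\Longleftrightarrow\quad
h^{\dagger}fg=0
\quad\Longleftrightarrow\quad
\Im(g)\perp\Im(f^{\dagger}h).
\end{equation}
So the elements orthogonal to $\Im(fg)$, and hence $\Im(fg)$ itself,
depend on $g$ only via $\Im(g)$. Replacing $g$ by the kernel $\Im(g)$,
which has the same image, yields:
\[
\exists_{f}(\Im(g)) \;=\; \Im(fg).
\]
This equation shows that $f\mapsto\exists_{f}$ preserves identities
and composition. It also turns~(\ref{KeyEqn}) into the statement that
$\exists_{f^{\dagger}}$ is adjoint to $\exists_{f}$. We thus have a
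dagger preserving functor $\Cat{D}\to\Cat{OPos}$. It preserves the
zero object, since $\KSub(0)$ has one element.

Now let $k\colon K\to X$ be a dagger kernel of $f$. Then $\exists_{k}$
is a dagger mono, because $k$ is one. Its range is:
\[
\set{\Im(kh)}{h\mbox{ a map into }K}
\;=\;
\set{\Im(g)}{fg=0}
\;=\;
N(\exists_{f}).
\]
The first equation holds because $k$ is a kernel of $f$, and the
second because $\Im(fg)=0$ iff $fg=0$. By~(\ref{NullEqn}) this range
is a principal downset, and its top is $\exists_{k}(1)=k$. Every
element of $\KSub(X)$ is such a $k$, so
Proposition~\ref{CriterionProp} shows that $\KSub(X)$ is an
orthomodular lattice. Hence the functor lands in \Cat{OMLatGal}, where
$\exists_{k}$ is a kernel of $\exists_{f}$ by Lemma~\ref{RangeLem}.
\end{proof}

This is the same functor as in~\cite{Jacobs09}. Indeed,
under~(\ref{GalEqn}) its components are
$m\mapsto\exists_{f}(m)^{\perp}$ and
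$n\mapsto\exists_{f^{\dagger}}(n)^{\perp}=\ker(n^{\dagger}f)$. The
latter is $\ker(\coker(n^{\perp})f)$, which is written there as
$f^{-1}(n^{\perp})$.

\subsection{Preservation of biproducts}

In~\cite[Theorem~16(b)]{Jacobs09} it is also asserted that $\KSub$
preserves finite biproducts whenever \Cat{D} has them. Hilbert spaces
give a counterexample: the lattice $\KSub(\mathbb{C}\oplus\mathbb{C})$
is infinite, whereas $\KSub(\mathbb{C})\times\KSub(\mathbb{C})$ has
four elements. The last step of the argument given there writes a
kernel into $X_{1}\oplus X_{2}$ as a pair, which is valid in
\Cat{OMLatGal} but not in every \Cat{D}. We determine when the
assertion holds.

Recall that finite biproducts give an addition
$f+g=[\id,\id]\circ\langle f,g\rangle$ of parallel maps, over which
composition distributes. Conversely, biproducts are characterised by
the equations for $\pi_{i}\kappa_{j}$ together with
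$\kappa_{1}\pi_{1}+\kappa_{2}\pi_{2}=\id$. So a functor that preserves
the zero object preserves biproducts iff it preserves sums. In
\Cat{OMLatGal} sums are pointwise joins, by the proof of
Proposition~\ref{BiprodProp}.

\begin{proposition}\label{PreservationProp}
Let \Cat{D} be a dagger kernel category with finite biproducts. Then
$\KSub$ preserves them if and only if $f+g=0$ implies $f=g=0$ in
\Cat{D}.
\end{proposition}

\begin{proof}
If $\KSub$ preserves sums and $f+g=0$, then
$\Im(f)\vee\Im(g)=\exists_{f+g}(1)=0$, so $f=g=0$. Conversely, under
the stated condition we have, for all kernels $m,n$,
\[
\begin{array}{rcl}
\exists_{f+g}(m)\perp n
& \Longleftrightarrow &
n^{\dagger}fm+n^{\dagger}gm=0 \\
& \Longleftrightarrow &
n^{\dagger}fm=0 \mbox{ and } n^{\dagger}gm=0 \\
& \Longleftrightarrow &
\big(\exists_{f}(m)\vee\exists_{g}(m)\big)\perp n.
\end{array}
\]
Hence $\exists_{f+g}$ is the pointwise join of $\exists_{f}$ and
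$\exists_{g}$.
\end{proof}

\section{Foulis semigroups and dagger kernel categories}
\label{FoulisSec}

Call $p$ a \emph{projection} if $p^{\dagger}=p=pp$. This is equivalent
to the single equation $p=p^{\dagger}p$, whose right-hand side is
self-adjoint.

\begin{definition}
A Foulis semigroup is a monoid $S$ with a dagger (as a one-object
category) and with a projection $\sai{f}$ for each $f\in S$. It is
required that $0=\sai{1}$ is a two-sided zero, and that:
\begin{equation}\label{FoulisEqn}
fg=0 \quad\Longleftrightarrow\quad \sai{f}g=g.
\end{equation}
Morphisms are the monoid maps that preserve $\dagger$ and $\sai{-}$.
\end{definition}

The right-hand side of~(\ref{FoulisEqn}) is usually written as
$g\in\sai{f}S$, which is equivalent because $\sai{f}$ is idempotent.
Both remaining parts of the main theorem come from
comparing~(\ref{FoulisEqn}) with~(\ref{KerEqn}).

\begin{proposition}\label{EndoProp}
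Let $X$ be an object of a dagger kernel category \Cat{D}. Then
$\Cat{D}(X,X)$ is a Foulis semigroup, with $\sai{f}=kk^{\dagger}$ for
$k=\ker(f)$.
\end{proposition}

\begin{proof}
The map $kk^{\dagger}$ is a projection since $k^{\dagger}k=\id$. It is
the zero map when $f=\id$. Condition~(\ref{FoulisEqn})
is~(\ref{KerEqn}).
\end{proof}

With Theorem~\ref{OMLatGalThm} this gives Foulis' semigroup of
endomaps of an orthomodular lattice.

\subsection{From Foulis semigroups to dagger kernel categories}

The objects of the dagger Karoubi envelope $\dagKaroubi{S}$,
see~\cite{Selinger08}, are the projections of $S$. A map $s\to t$ is
an element $f$ with $fs=f=tf$. Composition and dagger are those of
$S$, and the identity on $s$ is $s$.

\begin{theorem}\label{KaroubiThm}
For each Foulis semigroup $S$, the envelope $\dagKaroubi{S}$ is a
dagger kernel category, functorially in $S$. The kernel of $f\colon
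s\to t$ is $e\colon e\to s$, where $e=s\sai{f}$.
\end{theorem}

\begin{proof}
The projection $0$ is a zero object, since the only map to or from it
is the element $0$. We have $fe=f\sai{f}=0$, by~(\ref{FoulisEqn}) with
$g=\sai{f}$. Using~(\ref{FoulisEqn}) again,
\[
e \;=\; \sai{f}e \;=\; \sai{f}s\sai{f} \;=\; e^{\dagger}e.
\]
So $e$ is a projection. Since $se=e$ it is also a map $e\to s$, and
the same equation says that this map is a dagger mono. For any map $g$
into $s$ we have $ee^{\dagger}g=e^{\dagger}g=\sai{f}sg=\sai{f}g$.
Thus~(\ref{KerEqn}) for $e$ is just~(\ref{FoulisEqn}).

A morphism of Foulis semigroups acts elementwise on objects and maps.
It preserves $\dagger$, $\sai{1}$ and $s\sai{f}$, and so gives a map
of dagger kernel categories.
\end{proof}

We finish with the lattices of~\cite[Lemma~24]{Jacobs09}. The case
$s=1$ is Foulis' theorem that the projections $\sai{t}$ form an
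orthomodular lattice.

\begin{corollary}\label{FoulisLatticeCor}
For each projection $s$ in a Foulis semigroup $S$, the set
$K_{s}=\set{s\sai{ts}}{t\in S}$ is an orthomodular lattice, isomorphic
to $\KSub(s)$. Its top is $s$, and:
\[
k\leq l \;\Longleftrightarrow\; k=lk,
\qquad
k^{\perp}=s\sai{k},
\qquad
k\wedge l=\big(k\sai{\sai{l}k}\big)^{\perp\perp}.
\]
In the last formula $g^{\perp}=s\sai{g^{\dagger}}$, for any $g$ with
$sg=g$.
\end{corollary}

\begin{proof}
The elements that occur as maps out of $s$ are those of the form $ts$.
So $K_{s}$ consists of the kernels into $s$ given by
Theorem~\ref{KaroubiThm}. Such a kernel $k$ factors through $l$ iff
$k=ll^{\dagger}k=lk$. If also $l=kl$, then $k=k^{\dagger}=kl=l$. Hence
$K_{s}\cong\KSub(s)$, which is an orthomodular lattice by
Theorem~\ref{KSubThm}. Its top is the identity $s$, and
$g^{\perp}=\ker(g^{\dagger})=s\sai{g^{\dagger}}$ for each map $g$ into
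$s$.

For the meet, apply~(\ref{MeetEqn}) to the dagger mono $\exists_{k}$.
In $\KSub(k)$ the element
$\exists_{k^{\dagger}}(l^{\perp})=\Im(k\sai{l})$ has orthocomplement
$k\sai{\sai{l}k}$, and $\exists_{k}$ sends this to
$\Im(k\sai{\sai{l}k})$ in $\KSub(s)$.
\end{proof}

\section{Conclusions}\label{ConclusionSec}

The translations between dagger kernel categories, orthomodular
lattices and Foulis semigroups need only one piece of lattice theory,
namely Proposition~\ref{CriterionProp}. It takes the place of three
separate arguments:
\begin{itemize}
\item the construction of kernels and their mediating maps in
  \Cat{OMLatGal};

\item the proof, via pullbacks, that kernel subobjects form an
  orthomodular lattice;

\item the equational proof of the same fact for Foulis semigroups.
\end{itemize}

\noindent What makes this possible is that direct images are
functorial, and compatible with the dagger, before any meets have been
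constructed.

\begin{thebibliography}{10}

\bibitem{BoturPL25}
M.~Botur, J.~Paseka, and M.~Lek\'ar.
\newblock Foulis m-semilattices and their modules.
\newblock arXiv:2501.01405, 2025.

\bibitem{BoturPS25}
M.~Botur, J.~Paseka, and R.~Smolka.
\newblock A dagger kernel category of complete orthomodular lattices.
\newblock arXiv:2501.12338, 2025.

\bibitem{Crown75}
G.D. Crown.
\newblock On some orthomodular posets of vector bundles.
\newblock {\em Journ. of Natural Sci. and Math.}, 15:11--25, 1975.

\bibitem{Finch69}
P.D. Finch.
\newblock Sasaki projections on orthocomplemented posets.
\newblock {\em Bull. Austral. Math. Soc.}, 1:319--324, 1969.

\bibitem{Foulis60}
D.J. Foulis.
\newblock Baer *-semigroups.
\newblock {\em Proc. Amer. Math. Soc.}, 11:648--654, 1960.

\bibitem{Harding13}
J.~Harding.
\newblock Daggers, kernels, Baer *-semigroups, and orthomodularity.
\newblock {\em Journ. of Philosophical Logic}, 42(3):535--549, 2013.

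\bibitem{HeunenJ10}
C.~Heunen and B.~Jacobs.
\newblock Quantum logic in dagger kernel categories.
\newblock {\em Order}, 27:177--212, 2010.
\newblock arXiv:0902.2355.

\bibitem{Jacobs09}
B.~Jacobs.
\newblock Orthomodular lattices, Foulis semigroups and dagger kernel
  categories.
\newblock arXiv:0905.4090, May 2009.
\newblock Revised version in {\em Logical Methods in Comp. Sci.},
  6(2:1):1--26, 2010.

\bibitem{Kalmbach83}
G.~Kalmbach.
\newblock {\em Orthomodular Lattices}.
\newblock Academic Press, London, 1983.

\bibitem{LindenhoviusV23}
B.~Lindenhovius and T.~Vetterlein.
\newblock A characterisation of orthomodular spaces by Sasaki maps.
\newblock {\em Int. Journ. of Theor. Physics}, 62, article 59, 2023.

\bibitem{PasekaV25}
J.~Paseka and T.~Vetterlein.
\newblock Categories of orthosets and adjointable maps.
\newblock arXiv:2501.04482, 2025.

\bibitem{Ruttimann74}
G.T. R\"uttimann.
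\newblock Closure operators and projections on involution posets.
\newblock {\em Journ. Austral. Math. Soc.}, 18, 1974.

\bibitem{Selinger08}
P.~Selinger.
\newblock Idempotents in dagger categories (extended abstract).
\newblock {\em Elect. Notes in Theor. Comp. Sci.}, 210:107--122, 2008.

\end{thebibliography}

\end{document}
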